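# A one-page proof that Noetherian pointed Hopf algebras are affine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof that a left or right Noetherian pointed Hopf algebra over any field is finitely generated as an algebra. The proof inverts one triangular matrix and applies the coproduct to one shortest relation. It uses no freeness or flatness theorem, no Hopf modules, no coradical filtration and no combinatorics of words.

## 1. Introduction

Throughout, $k$ is an arbitrary field, and *affine* means finitely generated as a $k$-algebra. For a subalgebra $A$ of a Hopf algebra, put $A^+=A\cap\ker\varepsilon$. Wu and Zhang [WZ] asked whether every Noetherian Hopf algebra is affine. We prove the pointed case in the following form.

**Theorem.** *Let $H$ be a pointed Hopf algebra over $k$.*

1. *If $H^+$ is finitely generated as a right ideal or as a left ideal, then $H$ is affine.*
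2. *If $H$ is right or left Noetherian, then $H$ and all its Hopf subalgebras are affine.*

### Known proofs

Molnar [Mol] treated commutative and cocommutative Hopf algebras. For pointed Hopf algebras I know of two proofs.

* **Goodearl and Zhang** [GZ, Theorem 1.5] showed that a Noetherian Hopf algebra is affine if it is locally affine and faithfully flat over its Hopf subalgebras. Pointed Hopf algebras are locally affine by Zhuang [Z], and free over their Hopf subalgebras by Radford [R]. The paper [GZ] works over an algebraically closed field of characteristic zero, but Brown observed that this restriction can be dropped (see the introduction of [JZ2]). This is the simplest earlier proof known to me. Its main difficulty lies in Radford's theorem.
* **Jia and Zhang** [JZ1, Theorem B] gave a proof over any field that does not use freeness. It develops a theory of reduction orders, reduction-factorizations and prime words, and proceeds by several nested inductions.

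There are two later results. In [JZ2] the word machinery is extended to show that a Noetherian Hopf algebra is affine if and only if its Hopf coradical is. Huang, Tang, Wang and Zhang [HTWZ] use Goldie theory to show that a Noetherian Hopf algebra with no free subalgebra of rank two is affine. Their hypothesis excludes some Noetherian group algebras [HTWZ, Example 4.1], so their theorem does not contain the pointed case.

### What is new

The contribution is the proof, which is given completely in Section 2.

As in [GZ], the aim is to find an affine Hopf subalgebra $A$ with $A^+H=H^+$ and to deduce $A=H$. The known route first proves that $H$ is a free $A$-module, and then recovers $A$ from $A^+H$ by faithful flatness. Lemma 2 replaces both steps by one computation with a single element of $H\setminus A$. Lemma 1 is Zhuang's local affineness, proved here in a few lines. Beyond the basic identities for Hopf algebras, the only input is that comodules are locally finite.

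The paper [JZ1] also has two auxiliary statements about its "irreducible letters", Theorems A and B(a). Our proof of affineness does not need them. For completeness, Section 3 recovers them by a variant of the same argument, and makes explicit a hypothesis that Theorem A requires.

### Sources of ideas

Starting from finitely many generators of $H^+$ is standard; see [HTWZ, Lemma 1.2]. The inversion in Lemma 1 is a matrix form of Takeuchi's geometric series for the antipode [T]. The map $\theta$ in Lemma 2 is adapted from the classical inverse of $p\otimes q\mapsto\sum p_{(1)}\otimes p_{(2)}q$. Applying $\Delta$ to the top term of a relation is familiar from PBW-type arguments and is also used in [JZ1]. Section 3 uses one-sided ideals that are also one-sided coideals, as in Masuoka [Ma] and [HTWZ, Lemma 3.1].

## 2. The proof

Let $H$ be a pointed Hopf algebra with antipode $S$, and let $G$ be its group of grouplike elements. A *left coideal* is a subspace $U$ with $\Delta U\subseteq H\otimes U$.

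Every finite subset of a comodule lies in a finite-dimensional subcomodule [Mon, Theorem 5.1.1]. Pointedness means that every simple comodule is one-dimensional. Taking a simple subcomodule of $W/U$ therefore gives:

**(P)** If $U\subsetneq W$ are left coideals, there are $x\in W\setminus U$ and $g\in G$ with $\Delta x\in g\otimes x+H\otimes U$.

Call a linearly independent sequence $y_1,\dots,y_n$ in $H$ *triangular* if
$$\Delta y_i=\sum_{j\le i}c_{ij}\otimes y_j,\qquad c_{ij}\in H,\quad c_{ii}\in G .$$
Applying (P) repeatedly inside a finite-dimensional left coideal gives:

**(T)** Every finite subset of $H$ lies in the span of a triangular sequence.

**Lemma 1.** *Every finite subset of $H$ lies in an affine Hopf subalgebra.*

*Proof.* By (T) we may assume that the subset is a triangular sequence $y_1,\dots,y_n$, with lower triangular matrix $c=(c_{ij})$. Let $A$ be the subalgebra generated by the $c_{ij}$ and the $c_{ii}^{-1}$. It contains $y_i=\sum_j c_{ij}\varepsilon(y_j)$.

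The coalgebra axioms give $\Delta c_{ij}=\sum_l c_{il}\otimes c_{lj}$ and $\varepsilon(c_{ij})=\delta_{ij}$. Hence $\Delta A\subseteq A\otimes A$, and the matrix $(S(c_{ij}))$ is the inverse of $c$. But $c$ is triangular and its diagonal entries are units of $A$, so its inverse has entries in $A$. Thus $S(A)\subseteq A$. ∎

**Lemma 2.** *Let $A\subseteq B$ be Hopf subalgebras of $H$. If $B^+\subseteq A^+H$, then $A=B$.*

*Proof.* Suppose not. By (P) there are $x\in B\setminus A$ and $g\in G$ with $\Delta x\in g\otimes x+H\otimes A$. Since $x\in k+A^+H$, (T) gives a triangular sequence $y_1,\dots,y_n$ with
$$x\in A+A^+y_1+\dots+A^+y_n .$$
Choose such an expression with $n$ least. Then $n\ge1$. Write $y=y_n$ and $h=c_{nn}\in G$, and let $a\in A^+$ be the coefficient of $y$. Put
$$N=A+Ay_1+\dots+Ay_{n-1}.$$
Then $N$ is a left coideal, $AN\subseteq N$, and $x-ay\in N$. Moreover
$$a\neq0\quad\text{and}\quad y\notin N, \tag{1}$$
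since otherwise $ay\in A+\sum_{i<n}A^+y_i$ and $n$ would not be least.

Modulo $H\otimes N$ we have
$$\sum a_{(1)}h\otimes a_{(2)}y\;\equiv\;\Delta(ay)\;\equiv\;\Delta x\;\equiv\;g\otimes x .$$
So, with $u=gh^{-1}\in G$,
$$\sum a_{(1)}\otimes a_{(2)}y\;\equiv\;u\otimes x. \tag{2}$$

Let $\sigma:H\to A$ be any linear map that agrees with $S$ on $A$. Define a linear map $\theta$ on $H\otimes H$ by
$$\theta(p\otimes q)=\sum p_{(1)}\otimes\sigma(p_{(2)})\,q .$$
It preserves $H\otimes N$, because $AN\subseteq N$. It sends the left side of (2) to $\sum a_{(1)}\otimes S(a_{(2)})a_{(3)}y=a\otimes y$. Hence
$$a\otimes y\;\equiv\;u\otimes\sigma(u)x \pmod{H\otimes N}.$$
Apply $\varepsilon\otimes\mathrm{id}$. Since $\varepsilon(a)=0$ and $\varepsilon(u)=1$, we get $\sigma(u)x\in N$. Therefore $a\otimes y\in H\otimes N$, contradicting (1). ∎

**Proof of the Theorem.** The Hopf algebra $H^{\mathrm{op,cop}}$ is again pointed, so it suffices to treat right ideals.

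Let $B$ be a Hopf subalgebra for which the right ideal $B^+H$ is finitely generated. This covers $B=H$ in part 1 and every $B$ in part 2. Choose finitely many generators of $B^+H$ inside $B^+$. By Lemma 1, applied to the pointed Hopf algebra $B$, they lie in an affine Hopf subalgebra $A\subseteq B$. Then $B^+\subseteq A^+H$, so $B=A$ by Lemma 2. ∎

This proves Theorem B(b) and Corollary 6.5 of [JZ1].

## 3. Complement: irreducible letters

This section is not needed for the Theorem. It proves the remaining statements in Theorems A and B of [JZ1].

We first recall their definitions. Let $(R,\varepsilon)$ be an augmented algebra generated by a well-ordered family $(X,\prec)$ of elements of $\ker\varepsilon$, called *letters*. Here $X=O\sqcup D^*$ with $D\subseteq O$, and each $d\in D$ is immediately followed by its *mirror letter* $d^*\in D^*$. Put $o(x)=x$ for $x\in O$, and $o(d^*)=d$.

In the reduction order of [JZ1], the empty word is least. Other words are compared first by $o(\text{first letter})$, then by length, then lexicographically. A letter is *reducible* if it equals, in $R$, a linear combination of smaller words. Applying $\varepsilon$ removes the constant term, so
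$$
\begin{aligned}
x\in O\text{ is reducible}&\iff x\in\textstyle\sum_{z\prec x}zR,\\
d^*\in D^*\text{ is reducible}&\iff d^*\in kd+\textstyle\sum_{z\prec d}zR,
\end{aligned}\tag{3}
$$
where $z$ runs over letters. We use nothing about the reduction order except (3).

**Proposition.** *Let $\Delta:R\to R\otimes R$ be an algebra map, not necessarily coassociative, with $(\mathrm{id}\otimes\varepsilon)\Delta=\mathrm{id}$. Suppose that for each letter $x$ there is $g_x\in R$ such that*

* (i) $\Delta x\in g_x\otimes x+R\otimes\big(k+\sum_{z\prec x}kz\big)$;
* (ii) *$g_x$ is a unit of the subalgebra generated by the letters $z$ with $o(z)\preceq o(x)$.*

*Then every reducible letter is a linear combination of nonempty products of smaller irreducible letters. In particular, the irreducible letters generate $R$.*

*Proof.* Let $x$ be a reducible letter, and let $A$ be the subalgebra generated by the letters $z\prec o(x)$. Put $P=A$ if $x\in O$, and $P=A+Ad$ if $x=d^*$. By (i), $A$ and $P$ are left coideals and $\Delta x\in g_x\otimes x+R\otimes P$. By (3), $x\in P+A^+R$.

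It suffices to prove $x\in P$. Then $x$ is a polynomial in smaller letters, with no constant term because $\varepsilon(x)=0$, and induction along $X$ finishes the proof.

Well-order the words by length and then lexicographically. Let $R_{<w}$ be the span in $R$ of the words smaller than $w$. For $w=x_1\cdots x_m$, put $g_w=g_{x_1}\cdots g_{x_m}$, a unit of $R$. Multiplying out (i) gives
$$\Delta w\in g_w\otimes w+R\otimes R_{<w}. \tag{4}$$
If $w$ involves only letters $z\prec o(x)$, then $g_w$ is a unit of $A$ by (ii). In that case (4) holds with $R_{<w}$ replaced by $A_{<w}$, the span of the smaller words in those letters.

*Claim. If a nonzero left ideal $J$ of $A$ satisfies $\Delta J\subseteq R\otimes J$, then $J=A$.*

Take the least word $w$ in the letters $z\prec o(x)$ such that $kw+A_{<w}$ contains a nonzero element $b$ of $J$. Then
$$\Delta b-g_w\otimes b\in R\otimes(J\cap A_{<w})=0 .$$
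Applying $\mathrm{id}\otimes\varepsilon$ gives $b=\varepsilon(b)g_w$. So $b$ is a unit of $A$, which proves the claim.

Now suppose $x\notin P$. Take the least word $y$ such that
$$x\in P+A^+R_{<y}+ay\quad\text{for some }a\in A^+,$$
and put $N=P+AR_{<y}$. This is a left coideal and a left $A$-module. As in Lemma 2, minimality gives $a\ne0$ and $y\notin N$. By (4), for all $b\in A$,
$$\Delta(by)\equiv\sum b_{(1)}g_y\otimes b_{(2)}y\pmod{R\otimes N}. \tag{5}$$

Let $J=\{b\in A: by\in N\}$, a proper left ideal of $A$. Since $g_y$ is a unit, (5) gives $\Delta J\subseteq R\otimes J$. So $J=0$ by the claim, and the map $A\to R/N$, $b\mapsto by+N$, is injective.

Modulo $R\otimes N$ we have $\Delta(ay)\equiv\Delta x\equiv g_x\otimes ay$. By (5) and injectivity,
$$\sum a_{(1)}g_y\otimes a_{(2)}=g_x\otimes a .$$
Applying $\mathrm{id}\otimes\varepsilon$ gives $ag_y=0$. Hence $a=0$, a contradiction. ∎

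**Corollary** ([JZ1, Theorem B(a)], with the accompanying finiteness statement). *Every pointed Hopf algebra $H$ has a well-ordered generating set $X$ whose irreducible letters generate $H$. If $H$ is right Noetherian, there are only finitely many irreducible letters.*

*Proof.* Begin with the letters $1-g$ for $1\neq g\in G$. Well-order them so that, for each pair $\{g,g^{-1}\}$ of elements of infinite order, one of the two letters is the mirror of the other. We have
$$\Delta(1-g)=g\otimes(1-g)+(1-g)\otimes1 .$$
By transfinite recursion, use (P) to extend these letters to a well-ordered basis $X$ of $H^+$. At each step take $U$ to be the span of $1$ and the earlier letters, and replace the new element $x$ by $x-\varepsilon(x)$. Then (i) and (ii) hold, so the irreducible letters generate $H$.

By (3), infinitely many irreducible letters in $O$ would give a strictly ascending chain of right ideals. Also by (3), if $d=1-g\in D$ is reducible, then so is $d^*=-dg^{-1}$. This proves the finiteness statement. ∎

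**Theorem A of [JZ1].** In that theorem $R=k\langle X\rangle/I$, and
$$\Delta x=x\otimes1+(1-z_x)\otimes x+\sum x'\otimes x'',$$
where $z_x$ is a letter and the $x''$ are letters smaller than $x$. The element $1-z_x$ is assumed to have an inverse in $R$ involving only letters $z$ with $o(z)\preceq o(z_x)$. So Theorem A is the case $g_x=1-z_x$ of the Proposition, provided that $o(z_x)\preceq o(x)$ for all $x$.

This last condition is used in the proof of [JZ1, Lemma 5.1], and it holds for the generating set constructed in [JZ1, Section 6]. It is not listed among the hypotheses of Theorem A, but it cannot be omitted. For example, take $R=k[g^{\pm1}]$ with $g$ grouplike, and letters $y\prec y'\prec z\prec z^*$. Let $y,z$ represent $1-g$, and let $y',z^*$ represent $1-g^{-1}$. Give $y,y'$ degree $1$ and $z,z^*$ degree $0$, and put $z_y=z$ and $z_{y'}=z^*$. Then $y'=-y(1-z^*)$ is reducible, but it is not a polynomial in $y$.
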